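\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\scri}{\mathscr{I}}
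\newcommand{\Cc}{C_c^\infty}
\newcommand{\Hu}{H_{\mathrm{u}}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Scattering without decay of the metric]{Radiation fields and scattering of scalar waves without decay of the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct null infinity and the Friedlander radiation field for time-dependent Lorentzian metrics on $\RR^{1+d}$, $d\geq3$, that differ from the Minkowski metric near spatial infinity by a small symbol of order zero. No decay, no limit at infinity and no normal form at the light cone are assumed. For non-trapping metrics whose propagator obeys a weighted $L^2$ bound we prove asymptotic completeness: the radiation field is a symplectic isomorphism from $\dot H^{1/2}\times\dot H^{-1/2}$ onto $\dot H^{1/2}(\RR;L^2(\Sph))$. These hypotheses are stable under small non-decaying perturbations, and so hold near Minkowski space. In an appendix we show that no other Sobolev exponent in $[0,1]$ can replace $1/2$.
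\end{abstract}

\maketitle

\section{Introduction}

In this paper we construct a complete scattering theory at null infinity for the scalar wave equation on spacetimes that need not approach Minkowski space, or any other model, at infinity. Baskin, Vasy and Wunsch described the radiation field on short-range \cite{BVW1} and then on long-range \cite{BVW2} asymptotically Minkowski spaces. There ``long-range'' refers to a term $m/r$ with constant mass, which displaces the light cone by a logarithm. We go to the end of this scale, and allow time-dependent metrics on $\RR^{1+d}$ whose difference from the Minkowski metric $\eta$ satisfies only
\begin{equation}\label{intro}
|\pa^\alpha_{t,x}(g-\eta)|\leq\ep r^{-|\alpha|},\qquad r=|x|\geq R,\quad|\alpha|\leq N.
\end{equation}
Such a perturbation can have the same size at every scale. Light rays need not have asymptotic directions, their frequencies can drift by a power of $r$, the energy of a wave $\phi$ can grow polynomially, and $r^{(d-1)/2}\phi$ can be unbounded. We show that nevertheless every wave has a radiation field, is determined by it, and that every radiation field occurs.

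Null infinity is built from one light cone. Let $\Gamma=\{t=T(x)\}$ be the outgoing null hypersurface from a sphere $\{t=t_0,\ r=R\}$. Label its generators by their initial directions $y\in\Sph$, and let $A\,dy$ be the area element of its cross-sections. Let $J$ be the red-shift along the generators: $J=1$ at $r=R$, and $(dt-dT)/J$ is parallel along them. We regard $y,A,J$ as functions of $x$. The logarithmically corrected retarded time of \cite{BVW2} is replaced by
\begin{equation}\label{u}
u=\frac{t-T(x)}{J(x)},
\end{equation}
and $\scri^+=\RR_u\times\Sph_y$ is reached by letting $r\to\infty$ with $(u,y)$ fixed.

We call $g$ \emph{admissible} if it is a symbol of order zero, satisfies \eqref{intro} with constants $\ep,N$ depending only on $d$, is non-trapping, and has a retarded propagator $G^+$ for which $\jx^{-1}G^+\jx^{-1}$ is bounded on $L^2(\RR^{1+d})$. The definitions are given in Section~\ref{sec:metrics}. A fuller version of the following theorem, with the sense of the limit, is in Section~\ref{sec:rad}.

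\begin{theorem}\label{main}
Let $g$ be an admissible metric on $\RR^{1+d}$, $d\geq3$. Every solution of $\Box_g\phi=0$ with Cauchy data in $\dot H^{1/2}\times\dot H^{-1/2}$ stays bounded in that space and has a radiation field
\[
F(u,y)=\lim_{r\to\infty}A^{1/2}\phi .
\]
The map from the Cauchy data to $F$ is a symplectic isomorphism onto $\dot H^{1/2}(\RR;L^2(\Sph))$.
\end{theorem}

By time reversal the same holds at $\scri^-$, so the scattering operator exists and is a bounded, invertible symplectic map. We prove in Proposition~\ref{open} that admissibility is an open condition among symbols of order zero. In particular, there are $\ep',N'$ depending only on $d$ such that \emph{the theorem holds for every metric of order zero with}
\[
|\pa^\alpha_{t,x}(g-\eta)|\leq\ep'\jx^{-|\alpha|},\qquad|\alpha|\leq N'.
\]
It also holds for small non-decaying perturbations of $-dt^2+h$, for any non-trapping, long-range asymptotically Euclidean metric $h$ on $\RR^d$.

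For smooth forward solutions the limit exists pointwise, whatever the geometry of the interior.

\begin{theorem}\label{pointwise}
Given $k\in\mathbb N$ and $\delta>0$ there are $\ep,N$ such that the following holds. Let $g$ be a metric of order zero satisfying \eqref{intro}, and let $\Box_g\phi\in\Cc$, with $\phi=0$ for $t\ll0$. Then there is $F\in C^k(\RR\times\Sph)$, vanishing for $u\ll0$, such that for every $U$
\[
A^{1/2}\phi=F(u,y)+O(r^{-1+\delta})\quad\text{in }C^k(\{u\leq U\}\times\Sph).
\]
\end{theorem}

For metrics that do decay, the same proof gives scattering in the energy space, again with no stationarity and no expansion at infinity. Put $D_j=\{(t,x):2^j\leq\jx<2^{j+1}\}$.

\begin{theorem}\label{energy}
Let $g$ be a non-trapping metric of order zero that satisfies \eqref{intro} with the constants of Theorem~\ref{main}. Suppose that $\sum_j\sup_{D_j}\jx|\pa_tg|<\infty$ and that the local energy decay estimate \eqref{LED} holds. Then $g$ is admissible, and the radiation field extends to an isomorphism from $\dot H^1\times L^2$ onto $\dot H^1(\RR;L^2(\Sph))$.
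\end{theorem}

Without decay, both the exponent $1/2$ and the modified normalization are forced.

\begin{theorem}\label{sharp}
For every small $\ep>0$ there are an admissible metric, with coefficients homogeneous of degree zero in $(t,x)$ outside a compact set and $|\pa^\alpha(g-\eta)|\leq C_\alpha\ep\langle(t,x)\rangle^{-|\alpha|}$, and a forward solution of $\Box_g\phi\in\Cc$, such that for some $c>0$ and all large $t$
\[
\|\phi(t)\|_{\dot H^a}\geq c\,t^{\ep|a-1/2|}\quad(0\leq a\leq1),\qquad
\|\phi(t)\|_{L^\infty}\geq c\,t^{\ep-(d-1)/2}.
\]
\end{theorem}

That the radiation field is an isomorphism goes back, for static metrics, to Lax and Phillips \cite{LP} and Friedlander \cite{F1,F2}. Non-stationary versions are known on spacetimes with a regular conformal completion \cite{MN,Jo} and, as an isomorphism of symplectic spaces, on Lorentzian scattering spaces \cite{VW}. Radiation fields and their asymptotics have since been studied on much wider classes of dynamical spacetimes \cite{Mo,HV,H1,H2,KK}. These works assume decay to a model at a power rate, in coordinates adapted to a given null infinity. Metcalfe and Tataru \cite{MT} and Metcalfe, Sterbenz and Tataru \cite{MST} prove Strichartz and local energy estimates under \eqref{intro} with $\ep$ replaced by a dyadically summable sequence. Theorem~\ref{energy} supplies a scattering theory for smooth metrics in their class. We know of no earlier completeness theorem for a general class of non-decaying, time-dependent metrics. The nearest analogue is the theory of time-independent Schr\"odinger potentials of order zero \cite{HMV}.

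Our results do not contain those of \cite{BVW2}, which allow large metrics at timelike infinity and give expansions as $u\to+\infty$. Also, although order zero is the borderline for the stability of Minkowski space \cite{Sh}, radiating vacuum metrics are not symbols across the light cone, and we make no claim about them.

\subsection{Notation}
We write $z=(t,x)$, $x=r\theta$, $s=\log r$, $\nabla=\nabla_x$, and $\Omega$ for the collection of rotation vector fields. The signature is $(-,+,\dots,+)$. Pairings and $L^2$ norms on spacetime refer to Lebesgue measure. Throughout, $d\geq3$.

\subsection{Sketch of proof}
Every error term is scale invariant, so the standard estimates lose a factor $r^{C\ep}$. We arrange the argument so that each step either has no loss or has a power of $r$ to spare.

\subsubsection*{Propagation of regularity}
We use the pseudodifferential calculus in which frequency is measured by $\jx|\zeta|$, $\zeta$ being dual to $z$. This quantity decreases along incoming rays and increases along outgoing ones. There need not be a manifold of radial points. There is still an estimate in variable order spaces, as in \cite{Va,BVW1,H3}, and its threshold order is exactly $1/2$, independently of $\ep$. The escape function is obtained by averaging, as in \cite{FS}.

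\subsubsection*{Uniform bounds}
The symplectic pairing of a solution with its image under an approximate sign of the frequency is almost conserved. This is the classical adiabatic invariance of wave action. The bound on $G^+$ controls the error, and we get the $\dot H^{1/2}$ estimate.

\subsubsection*{Light cones}
Each outgoing cone stays smooth and close to a flat one in the scale-invariant sense, while $y$, $J$ and $A/r^{d-1}$ distort by at most $r^{C\ep}$. In the coordinates $(u,s,y)$ the equation for $A^{1/2}\phi$ is $\pa_u\pa_s=O(r^{-1+C\ep})$. This gives Theorem~\ref{pointwise} and a wave operator.

\subsubsection*{Completeness}
The main point is that the wave operator has dense range. A solution that annihilates the range must annihilate WKB solutions \cite{Lax} launched outward from any place at any scale. A bounded overlap property of light cones lets us sum these conditions over all places and scales. The solution then lies above the threshold order in the outgoing region, and the propagation estimate forces it to vanish. This use of outgoing states is in the spirit of Enss \cite{En}.

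\section{Basics of the uniform calculus}

The charts $z=z_0+\langle x_0\rangle z'$, $|z'|<1/2$, give $\RR^{1+d}$ the bounded geometry of the metric $\jx^{-2}(dt^2+dx^2)$. We use the corresponding calculus of uniformly properly supported operators \cite{Shu,H4}. With $\Lambda=(1+\jx^2|\zeta|^2)^{1/2}$, the symbols in $S^m$ are those with
\[
|\pa_z^\alpha\pa_\zeta^\beta a|\leq C_{\alpha\beta}\jx^{|\beta|-|\alpha|}\Lambda^{m-|\beta|},
\]
and $\Psi^m$ is the class of their quantizations. If $\chi_i$ is a uniform partition of unity subordinate to charts centered at $z_i$, the Sobolev space $\Hu^m$ has the norm
\[
\|v\|_m^2=\sum_i\langle x_i\rangle^{1+d}\big\|(\chi_iv)(z_i+\langle x_i\rangle\,\cdot\,)\big\|^2_{H^m}.
\]
Thus $\Hu^0=L^2$. The order $m$ may be a function on the cosphere bundle that is uniformly smooth in the charts. Symbols then lose an arbitrarily small power of $\Lambda$ with each derivative; see the appendix of \cite{BVW1}.

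We use the symbol calculus, Sobolev boundedness, density of $\Cc$, the duality of $\Hu^m$ with $\Hu^{-m}$, microlocal elliptic regularity, the sharp G\aa rding inequality, and the inequality $\|v\|_{m-\delta}\leq c\|v\|_m+C\|v\|_{-K}$, in which $c>0$ is arbitrary. Each is a statement in the charts \cite[\S18.1]{Ho}, with constants depending on finitely many seminorms. Conic neighborhoods and ellipticity are always uniform in the charts.

The space of Cauchy data is $\cH=\dot H^{1/2}(\RR^d)\times\dot H^{-1/2}(\RR^d)$. If $\chi_j$, $j\geq0$, is a dyadic partition of unity in $\jx$, then
\begin{equation}\label{dyadic}
\|f\|_{\dot H^a}^2\approx\sum_j2^{j(d-2a)}\|(\chi_jf)(2^j\,\cdot\,)\|_{H^a}^2,\qquad|a|\leq1.
\end{equation}
This is clear for $a=0$, follows from Hardy's inequality for $a=1$, and holds in general by interpolation and duality.

\section{Metrics of order zero}\label{sec:metrics}

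\begin{definition}
A smooth Lorentzian metric $g$ on $\RR^{1+d}$ is \emph{of order zero} if $g^{00}\leq-c<0$ and, for all $\alpha$,
\[
|\pa^\alpha g_{\mu\nu}|+|\pa^\alpha g^{\mu\nu}|\leq C_\alpha\jx^{-|\alpha|}.
\]
It is \emph{$(\ep,N)$-flat} if for some $R$ we have $\sup_{r\geq R}r^{|\alpha|}|\pa^\alpha(g-\eta)|<\ep$ for $|\alpha|\leq N$. It is \emph{non-trapping} if for each $R'$ there is a bound on the length of the time intervals during which a null geodesic stays in $\{r\leq R'\}$.
\end{definition}

The slices of constant $t$ are then uniformly spacelike, and causal curves satisfy $|dx/dt|<c_*$ for some $c_*\geq1$. Set
\[
\fg^{\mu\nu}=|\det g|^{1/2}g^{\mu\nu},\qquad L=\pa_\mu\fg^{\mu\nu}\pa_\nu=|\det g|^{1/2}\Box_g,\qquad P=-\jx L\jx .
\]
Both operators are symmetric, and $P\in\Psi^2$ has principal symbol $p=\jx^2\fg(\zeta,\zeta)$. We apply $P$ to $v=\phi/\jx$. Let $G^\pm$ be the retarded and advanced inverses of $L$, which are transposes of one another, and let $E=G^+-G^-$.

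\begin{definition}
A metric of order zero is \emph{admissible} if it is $(\ep_d,N_d)$-flat and non-trapping, and
\begin{equation}\label{Kato}
\|\jx^{-1}G^\pm f\|_{L^2}\leq C\|\jx f\|_{L^2},\qquad f\in\Cc(\RR^{1+d}).
\end{equation}
The constants $\ep_d,N_d$ depend only on $d$ and are fixed in Section~\ref{sec:cones}.
\end{definition}

For $g=-dt^2+h$, Plancherel's theorem reduces \eqref{Kato} to a uniform bound for the resolvent of $\Delta_h$ between weights $\jx^{-1}$. In the Euclidean case this is in Kato and Yajima \cite{KY}, so $\eta$ is admissible. If $h$ is non-trapping and differs from the Euclidean metric by a symbol of negative order, the bound is due to Bouclet and Royer \cite{BR} at low energy and is the classical limiting absorption principle elsewhere; see \cite{Ro}.

Further examples come from local energy decay. We need only the following part of that estimate: for all $t_0$ and all smooth $\phi$ that have compact support in each time slab,
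\begin{equation}\label{LED}
\sup_{t\in\RR}\|\pa\phi(t)\|_{L^2}+\sup_j2^{-3j/2}\|\phi\|_{L^2(D_j)}
\lesssim\|\pa\phi(t_0)\|_{L^2}+\sum_j2^{j/2}\|L\phi\|_{L^2(D_j)}.
\end{equation}
Classes of time-dependent metrics for which it holds are given in \cite{MT,MST}.

\begin{lemma}\label{LEDKato}
The estimate \eqref{LED} implies \eqref{Kato}.
\end{lemma}

\begin{proof}
By \eqref{LED}, $1_{D_j}G^\pm1_{D_k}$ has norm $O(2^{(3j+k)/2})$. By transposition its norm is also $O(2^{(j+3k)/2})$. So the blocks of $\jx^{-1}G^\pm\jx^{-1}$ are $O(2^{-|j-k|/2})$, and Schur's test applies.
\end{proof}

The Cauchy data of $\phi$ at time $t$ are $\phi[t]=(\phi,\pi)$, with $\pi=-\fg^{0\mu}\pa_\mu\phi$. The symplectic form $\sigma_t(\phi,\phi')=\int(\phi\pi'-\pi\phi')\,dx$ is continuous on $\cH$, and
\begin{equation}\label{Green}
\frac{d}{dt}\sigma_t(\phi,\phi')=-\int(\phi L\phi'-\phi'L\phi)\,dx .
\end{equation}
On solutions of $L\phi=0$ we write $\sigma=\sigma_t$. For these, $\sigma(\phi,Ef)=-\langle\phi,f\rangle$.

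Finally, we use the time functions
\[
\tau_{t_0}=10c_*(t-t_0)/\jx .
\]
On $\{|\tau_{t_0}|\leq4\}$ they are uniformly smooth and satisfy $\jx\,d\tau_{t_0}/dt\geq6c_*$ along causal curves. If $f\in\Cc$, then $G^+f$ is supported in a set $\{|x|\leq c_*t+C\}$. This set meets $\{\tau_{t_0}\leq4\}$ in a compact set, which is empty for $t_0\ll0$.

\section{The Hamilton vector field and an escape function}

Let $\Sigma=\Sigma_+\cup\Sigma_-$ be the set of nonzero null covectors, with $\pm g^{0\mu}\zeta_\mu>0$ on $\Sigma_\pm$. Near $\Sigma$, let $\sH$ be the multiple of the Hamilton vector field $H_p$ with $\sH t=\jx$. On $\Sigma_\pm$ let $\vartheta\in[0,\pi]$ be the angle between $x$ and $\pm(\zeta_1,\dots,\zeta_d)$. If $g$ is $(\ep,N)$-flat and $R_1$ is large, then on $\Sigma\cap\{r\geq R_1/4\}$ Hamilton's equations give
\begin{equation}\label{Ham}
\sH\log r=\cos\vartheta+O(\ep),\quad\sH\log|\zeta|=O(\ep),\quad\sH\vartheta=-\sin\vartheta+O(\ep),
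\end{equation}
the last for $0<\vartheta<\pi$. Fix a small angle $\vartheta_0$ and assume $\ep\ll\vartheta_0$. The outgoing and incoming parts of $\Sigma$ are
\[
\cO_+=\{r\geq R_1,\ \vartheta\leq\vartheta_0\},\qquad\cO_-=\{r\geq R_1,\ \vartheta\geq\pi-\vartheta_0\}.
\]
They take the place of the radial sets.

\begin{lemma}\label{escape}
If $g$ is also non-trapping, there are $c_0>0$ and a uniformly smooth function $\Theta$ on the cosphere bundle such that $\Sigma\cap\{\pm\Theta>0.1\}\subset\cO_\pm$ and, in a conic neighborhood of $\Sigma$,
\begin{equation}\label{esc}
\begin{gathered}
\sH\Theta\geq c_0\quad\text{where }|\Theta|\leq0.8,\\
\pm\sH\log r\geq c_0,\quad\pm\sH\log(\jx|\zeta|)\geq c_0\quad\text{where }\pm\Theta\geq0.2 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $b=\chi(r)f(\vartheta)$. Here $\chi$ is nondecreasing, vanishes for $r\leq R_1/2$ and equals $1$ exactly for $r\geq R_1$. The function $f$ is nonincreasing, vanishes on $[\pi/3,2\pi/3]$, equals $1$ exactly on $[0,\vartheta_0]$ and equals $-1$ exactly on $[\pi-\vartheta_0,\pi]$. Then $\{b=\pm1\}=\cO_\pm$, and $\sH b\geq0$ by \eqref{Ham}.

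Suppose that $r\geq R_1$ at a point of an orbit. If $\sH r\geq0$ there, then by \eqref{Ham} the orbit remains in $r\geq R_1/2$ and enters $\cO_+$ within a bounded parameter time. If $\sH r\leq0$, it was in $\cO_-$ a bounded time earlier. By non-trapping, every sufficiently long orbit segment contains a point with $r\geq R_1$. Hence no orbit spends more than a fixed time $l$ in $\{|b|<1\}$. Set
\[
\Theta=\frac1{20l}\int_{-10l}^{10l}b\circ e^{\mu\sH}\,d\mu\quad\text{on }\Sigma .
\]
Where $|b|<1$ we have $|\Theta|\leq0.1$, and where $b=\pm1$ we have $\pm\Theta\geq0$. This proves the inclusions, and with \eqref{Ham} the second line of \eqref{esc}. Where $|\Theta|<0.9$ we must have $b\circ e^{\pm10l\sH}=\pm1$, so $\sH\Theta=1/(10l)$. Extend $\Theta$ off $\Sigma$ and use uniform continuity.
\end{proof}

The inequalities \eqref{esc} persist, with the same $\Theta$ and a smaller $c_0$, under changes of $g$ that are small in $C^1$ in the charts. They also imply non-trapping. Indeed, an orbit passes through $\{\Theta\leq-1/2\}$, $\{|\Theta|\leq1/2\}$ and $\{\Theta\geq1/2\}$ in this order, and can stay in $\{r\leq R'\}$ only for a bounded time in each.

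\section{Propagation of regularity}

\begin{definition}
A \emph{forward order} is a function $m=\fm(\Theta)$, where $\fm$ is smooth, nonincreasing and locally constant outside $(-0.7,0.7)$, with $\fm'<0$ on $[-\frac12,\frac12]$ and $\fm(\frac12)<\frac12<\fm(-\frac12)$. A \emph{backward order} is a function $1-m$, with $m$ a forward order.
\end{definition}

A forward (backward) solution for $P$ is a smooth $v$ with $Pv\in\Cc$ that vanishes for $t\ll0$ (for $t\gg0$).

\begin{proposition}\label{prop}
Let $g$ be of order zero and satisfy \eqref{esc}, and let $K\geq0$. For every forward order $m$ and forward solution $v$,
\begin{equation}\label{propest}
\|v\|_m\leq C\big(\|Pv\|_{m-1}+\|v\|_{-K}\big)
\end{equation}
whenever the right side is finite. The same holds for backward orders and backward solutions. For fixed $\Theta,m,K$, one constant $C$ serves for all metrics close to $g$ in finitely many symbol seminorms.
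\end{proposition}

\begin{proof}
By time reversal it suffices to treat the forward case. We do not know in advance that $v$ lies above the threshold order, so we lower the order at late times. Let $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$ and $\chi'>0$ in between. Put
\[
\tilde m=m-M\chi(\tau_{t_0}),\qquad M=\sup m+K+4 .
\]
The support of $v$ is compact in $\{\tau_{t_0}\leq4\}$, and $\tilde m\leq-K-4$ for $\tau_{t_0}\geq1$. So $v\in\Hu^{\tilde m+3}$, which justifies the pairing below. All constants will be independent of $t_0$.

Let $\varsigma\in S^0$ be real and equal to $\pm1$ near $\Sigma_\pm$ for $\Lambda\geq2$, and let $a=\varsigma\Lambda^{2\tilde m-1}$. Near $\Sigma$ and for large $\Lambda$ we have $\varsigma H_p=e\Lambda\sH$ with $e\approx1$. Hence
\[
H_pa=e\Lambda^{2\tilde m}\big[2(\sH\tilde m)\log\Lambda+(2\tilde m-1)\sH\log\Lambda\big].
\]
Both $m$ and $-M\chi(\tau_{t_0})$ are nonincreasing along $\sH$. Fix a small $c_1$ with $0<c_1<\fm(-\frac12)-\frac12$. For large $\Lambda$ the bracket is bounded above by a negative constant on each of the following sets:
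\begin{itemize}
\item $\{|\Theta|\leq\frac12\}$ and $\{c_1\leq M\chi\leq M-1\}$, where $\sH\tilde m\leq-c<0$ and the logarithm dominates;
\item $\{\pm\Theta\geq\frac12,\ M\chi\leq c_1\}$, where $\pm(2\tilde m-1)\leq-c$ and $\pm\sH\log\Lambda\geq c$.
\end{itemize}
Therefore $-H_pa+b^2\geq c\Lambda^{2\tilde m}$ everywhere, where $b\in S^{\tilde m+1/4}$ is a sum of terms supported away from $\Sigma$, or where $\tilde m\leq-K-2$, or where $\Lambda$ is bounded. By elliptic regularity,
\[
\|\Op(b)v\|_0\lesssim\|Pv\|_{\tilde m-1}+\|v\|_{-K}.
\]
Quantize $a$ to a symmetric operator and pair $i[P,\Op(a)]v$ with $v$. The sharp G\aa rding inequality gives
\[
\|v\|^2_{\tilde m}\lesssim\|Pv\|_{\tilde m-1}\|v\|_{\tilde m}+\|Pv\|^2_{\tilde m-1}+\|v\|^2_{\tilde m-1/8}+\|v\|^2_{-K}.
\]
After interpolating and absorbing, $\|v\|_{\tilde m}\lesssim\|Pv\|_{m-1}+\|v\|_{-K}$. Since $\tilde m=m$ for $t\leq t_0$, we obtain \eqref{propest} as $t_0\to\infty$. Only \eqref{esc} and finitely many seminorms of $g$ have been used.
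\end{proof}

\section{Stability and uniform bounds}

\begin{proposition}\label{open}
Let $g$ be admissible. There are $\ep'>0$ and $N'$ such that every metric $g'$ of order zero with $|\pa^\alpha(g'-g)|\leq\ep'\jx^{-|\alpha|}$ for $|\alpha|\leq N'$ is admissible.
\end{proposition}

\begin{proof}
Flatness and \eqref{esc} persist, and hence so does non-trapping. It remains to prove \eqref{Kato}. Increase $c_*$ so that it serves for all metrics near $g$. Choose a forward order $m$ with values in $[0,2]$ such that $m-1$ is also a forward order.

With $\chi$ as above, let $g''=g+(1-\chi(\tau_{t_0}))(g'-g)$, and let $v$ be a forward solution for the corresponding operator $P''$. Since $g''=g$ on $\supp v$ outside a compact set, $v$ is also a forward solution for $P$. So $v\in L^2$.

Given $f\in\Cc$, let $w$ be the backward solution of $Pw=f$. As $2-m$ is a backward order, Proposition~\ref{prop} and \eqref{Kato} give $\|w\|_{2-m}\lesssim\|f\|_1$. From $\langle v,f\rangle=\langle Pv,w\rangle$ we get
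\[
\|v\|_{-1}\lesssim\|Pv\|_{m-2}\lesssim\|P''v\|_{m-2}+\ep'\|v\|_m .
\]
Insert this in \eqref{propest} for $g''$ and absorb the last term. The result is $\|v\|_0\lesssim\|v\|_m\lesssim\|P''v\|_1$. Letting $t_0\to\infty$, we see that the forward inverse of $P'$ is bounded from $\Hu^1$ to $\Hu^0$.

By time reversal so is the backward inverse. By duality, forward solutions therefore satisfy $\|v\|_{-1}\lesssim\|P'v\|_0$. Now \eqref{propest} for $g'$, with a forward order taking values in $[0,1]$, gives $\|v\|_0\lesssim\|P'v\|_0$. This is \eqref{Kato}.
\end{proof}

Fix $\chi_0\in\Cc((-2,2))$ equal to $1$ on $[-1,1]$, and write $\chi^{t_0}=\chi_0(\tau_{t_0})$.

\begin{proposition}\label{bound}
Let $g$ be of order zero and satisfy \eqref{Kato}. With $v=\phi/\jx$, the quantity
\[
\sup_{t_1}\big(\|\phi[t_1]\|_{\cH}+\|\chi^{t_1}v\|_{1/2}\big)+\|v\|_0
\]
is at most $C\|\jx f\|_{L^2}$ if $\phi=G^\pm f$, $f\in\Cc$. It is at most $C\|\phi[t_0]\|_{\cH}$, for any $t_0$, if $L\phi=0$ and $\phi[t_0]\in\Cc$.
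\end{proposition}

\begin{proof}
We begin with two local estimates:
\begin{align}
\|\phi[t_0]\|_{\cH}&\lesssim\|\chi^{t_0}v\|_{1/2}+\|Pv\|_0,\label{loc1}\\
\|\chi^{t_0}v\|_{1/2}&\lesssim\|\phi[t_0]\|_{\cH}\quad\text{if }Pv=0.\label{loc2}
\end{align}
By \eqref{dyadic}, each is an $\ell^2$ sum of estimates in the charts, where the equation has uniformly smooth coefficients. There \eqref{loc2} is the well-posedness of the Cauchy problem in $H^{1/2}\times H^{-1/2}$ \cite[\S23.2]{Ho}, with finite propagation speed. For \eqref{loc1}, partial hypoellipticity \cite[Theorem B.2.9]{Ho} bounds $(v,\pa_tv)$ locally in $L^2_t(H^{1/2}\times H^{-1/2})$, and well-posedness then bounds the trace.

Let $S=\Op(\varsigma)$. The commutator $[P,S]\in\Psi^1$ is microsupported away from $\Sigma$, so elliptic regularity gives
\begin{equation}\label{PS}
\|PSv\|_0\lesssim\|Pv\|_0+\|v\|_0 .
\end{equation}
Let $\rho'=\chi_0^2$, and define
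\[
I(t_0)=\Re\big\langle i[P,\rho(\tau_{t_0})]v,Sv\big\rangle ,
\]
using the Hermitian pairing. If $\tilde\rho=\rho(\tau_{t_0})-\rho(\tau_{t_1})$, then $\tilde\rho v\in\Cc$ and
\[
\langle[P,\tilde\rho]v,Sv\rangle=\langle\tilde\rho v,PSv\rangle-\langle\tilde\rho Pv,Sv\rangle .
\]
By \eqref{PS}, $|I(t_0)-I(t_1)|\lesssim\|v\|_0^2+\|Pv\|_0^2$.

On the other hand, $I(t_0)=\Re\langle B\chi^{t_0}v,\chi^{t_0}v\rangle+O(\|v\|_0^2)$, where $B\in\Psi^1$ has principal symbol $\varsigma H_p\tau_{t_0}$ near $\supp\chi^{t_0}$. This symbol is at least $c\Lambda$ near $\Sigma$ for large $\Lambda$. G\aa rding's inequality, with elliptic regularity away from $\Sigma$, gives
\[
c\|\chi^{t_0}v\|_{1/2}^2-C\big(\|v\|_0^2+\|Pv\|_0^2\big)\leq I(t_0)\leq C\big(\|\chi^{t_0}v\|^2_{1/2}+\|v\|_0^2\big).
\]
Consequently
\begin{equation}\label{twotimes}
\|\chi^{t_1}v\|_{1/2}\lesssim\|\chi^{t_0}v\|_{1/2}+\|v\|_0+\|Pv\|_0 .
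\end{equation}

If $\phi=G^\pm f$, choose $t_0$ with $\chi^{t_0}v=0$. The claim then follows from \eqref{twotimes}, \eqref{loc1} and \eqref{Kato}. In particular $\|(Ef)[t_0]\|_{\cH}\lesssim\|\jx f\|_{L^2}$. If $L\phi=0$, the identity $\langle\phi,f\rangle=-\sigma(\phi,Ef)$ now gives $\|v\|_0\lesssim\|\phi[t_0]\|_{\cH}$, and we conclude from \eqref{loc1}, \eqref{loc2} and \eqref{twotimes}.
\end{proof}

Let $\cS$ be the space of solutions of $L\phi=0$ with data in $\cH$, normed by $\|\phi[0]\|_{\cH}$. By density, Proposition~\ref{bound} extends to $\phi\in\cS$ and to $f\in\jx^{-1}L^2$. In particular $E:\jx^{-1}L^2\to\cS$ is bounded.

\section{Outgoing light cones}\label{sec:cones}

After a dilation and a time translation, \eqref{intro} holds for $r\geq1$ and $\Gamma$ starts from $\{t=0,\ r=1\}$. Let $\ep\leq\gamma\ll1$.

\begin{definition}
Let $f$ be a function of $x$, $r\geq1$, and possibly of one more real variable $q$. We call $f$ \emph{small} if, for each $j$, $|(r\nabla)^\alpha f|\leq C_j\gamma$ for $|\alpha|\leq j$. We call it \emph{tame} if, for each $j$ and $\delta>0$,
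\[
|\pa_q^i(r\nabla)^\alpha f|\leq Cr^\delta,\qquad i+|\alpha|\leq j,
\]
locally uniformly in $q$. In both cases $f$ depends on $g$, and the bound is required only when $\gamma$ is small enough and $N$ large enough in terms of $d,j,\delta$. We write $f=O_*(r^a)$ if $r^{-a}f$ is tame.
\end{definition}

Tame functions form an algebra that is closed under $\pa_q$ and $r\nabla$. The proof of Theorem~\ref{main} uses finitely many such operations and finitely many pairs $(j,\delta)$, their number depending only on $d$. This fixes $\gamma$ and $N_d$. We then take $\vartheta_0=\gamma/100$ and $\ep_d\ll\vartheta_0$.

\begin{lemma}\label{transport}
Let $w$ and $\kappa$ be small and tame, and let $f$ be tame. A solution of $(\pa_s+w\cdot\Omega)\psi=\kappa\psi+f$ with smooth data at $r=1$ is tame.
\end{lemma}

\begin{proof}
Commuting with up to $j$ rotations gives a system of transport equations whose matrix is $O(\gamma)$, so Gronwall's inequality loses only $r^{C_j\gamma}$. Derivatives in $q$ are treated inductively, since the new source terms contain fewer $q$-derivatives of $\psi$. Derivatives in $s$ are read off from the equation.
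\end{proof}

A graph $t=\cT(x)$ has the conormal $n=dt-d\cT$. It is null and outgoing when
\begin{equation}\label{eik}
\pa_s\cT=r\,h(\cT,x,\omega),\qquad\omega=\Omega\cT/r,
\end{equation}
where $h$ is the root near $1$ of $\fg(n,n)=0$, regarded as an equation for $\pa_r\cT$. We have $h=h_0(\theta,\omega)+h_1$. Here $h_0=1+O(|\omega|^2)$ is the Minkowski value, and $h_1$ is $O(\ep)$ together with its derivatives under $r\pa_t$, $r\nabla$ and $\pa_\omega$. The generators project to the integral curves of $\ell=-\fg^{i\mu}n_\mu\pa_i$, or equivalently of
\[
X=\pa_s-h_\omega\cdot\Omega=\frac{r}{\ell\cdot\theta}\,\ell\cdot\nabla .
\]

\begin{lemma}\label{cones}
Let $\beta\in\RR^d$, $|\beta|\leq\gamma$. The solution $\cT(q,x)$ of \eqref{eik} with $\cT=q+\beta\cdot\theta$ at $r=1$ is smooth for all $r\geq1$. The functions $\nabla\cT-\theta$ and $\ell-\theta$ are small, and $J=\pa_q\cT>0$ and $1/J$ are tame. The bounds are uniform in $q$, $\beta$ and $g$.
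\end{lemma}

\begin{proof}
Apply $r^{-1}\Omega$ to \eqref{eik} and use that the rotations form a Lie algebra. We get
\[
X\omega+\omega=e_0(\theta,\omega)+e_1(\cT,x,\omega),
\]
where $e_0=O(|\omega|^2)$ and $e_1$ is $O(\ep)$ in the same sense as $h_1$. For $j\geq1$ let $Y_j(s)=\max_{|\alpha|\leq j}\sup_\theta|\Omega^\alpha\omega|$. Since $h_\omega=O(\ep+|\omega|)$, as long as $Y_j$ is less than a small constant we have
\[
X\Omega^\alpha\omega+\Omega^\alpha\omega=O(\ep+Y_j^2),\qquad|\alpha|\leq j.
\]
Thus $Y_j(s)\leq Y_j(0)+C\ep+C\sup_{[0,s]}Y_j^2$, and by continuity $Y_j\leq C_j\gamma$. The bound on $Y_1$ controls the second derivatives of $\cT$, so characteristics do not cross and the solution is global. Derivatives in $s$ are bounded by the equations. This proves the smallness statements.

Differentiating \eqref{eik} in $q$ gives
\begin{equation}\label{Jeq}
XJ=\kappa J,\qquad\kappa=r\,\pa_th,\qquad J|_{r=1}=1,
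\end{equation}
and $\kappa$ is small. For $i\geq2$, $(X-\kappa)\pa_q^i\cT$ is $r$ times a sum of products of at least two factors $r^{-1}\pa_q^{i'}\cT$ or $r^{-1}\Omega\pa_q^{i'}\cT$, $1\leq i'<i$, with coefficients whose $r\nabla$-derivatives are bounded. Apply Lemma~\ref{transport} at fixed $q$ to $J^{\pm1}$, and then inductively to $\pa_q^i\cT$.
\end{proof}

The metric varies on the scale $r$, while a change of $q$ moves the cone only by a tame amount. Indeed $\pa_q\cT/r$ and $\pa_q\omega$ are $O_*(r^{-1})$, so the chain rule gives
\begin{equation}\label{slow}
\pa_q\ell=O_*(r^{-1}),\qquad[X,\pa_q]=O_*(r^{-1})\cdot\Omega .
\end{equation}
Since $q$ is an optical function, $dq=n/J$ is parallel along the generators. So $J$ is the red-shift of the introduction.

On each cone define $y$ by $Xy=0$, with $y=\theta$ at $r=1$. It is tame by Lemma~\ref{transport}. The inverse map $y\mapsto\theta$ is the flow of $X$, whose derivatives are $O(r^\delta)$ by the variational equations. Hence tameness may equally be tested in the coordinates $(q,s,y)$, in which $X=\pa_s$. The area form of the cross-sections is $\iota_\ell\,dx$, so
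\begin{equation}\label{area}
A\,dy=(\ell\cdot\theta)\,r^{d-1}d\theta,\qquad\dv(A^{-1}\ell)=0,\qquad X\log A=\frac{r\dv\ell}{\ell\cdot\theta}.
\end{equation}
The last expression is $d-1$ plus a small function, so $(A/r^{d-1})^{\pm1}$ are tame. For the transport operator we obtain
\begin{equation}\label{D}
\cD:=2\ell\cdot\nabla+\dv\ell=\frac{2\,\ell\cdot\theta}{r}\,A^{-1/2}XA^{1/2}.
\end{equation}

The reference cone $\Gamma=\{t=T(x)\}$ is the one with $\beta=0$ and $q=0$. By dilation, Lemma~\ref{cones} also provides families of cones that start at any radius $r_0\geq1$. We compare two cones on their common domain.

\begin{lemma}\label{compare}
\begin{enumerate}
\item If one cone lies above another at some radius, it does so at all larger radii.
\item For any family $\cT'(q,x)$, the function $u$ of \eqref{u} is bounded for bounded $q$, and tame functions of $(q,x)$ are tame functions of $(u,x)$.
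\item For the family containing $\Gamma$, we have $u\geq q^{1/2}$ on the cone labeled $q$ when $q$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
By the mean value theorem, the difference $D$ of two solutions of \eqref{eik} satisfies $(\pa_s+w\cdot\Omega)D=\bar\kappa D$, with $w$ and $\bar\kappa$ small and tame. This proves (1) and shows that $D$ is tame.

Now let $D=\cT'-T$, and let $X,J$ belong to $\Gamma$. On the cone $\cT'$ we have $u=D/J$. Taylor's formula to second order and \eqref{Jeq} give
\begin{equation}\label{Xu}
|X(D/J)|\leq Cr^{-1}J^{-1}(|D|+|\Omega D|)^2,\qquad X(D/J)=O_*(r^{-1}).
\end{equation}
So $u$ is bounded. It is a tame function of $(q,x)$, and $\pa_qu=J'/J$ has a tame reciprocal. Hence $q$ is a tame function of $(u,x)$, which proves (2).

In (3), $D=q$ at $r=1$. So $D\geq qr^{-\delta}$ and $|D|+|\Omega D|\leq Cqr^\delta$, with $\delta=1/30$ and $C$ independent of $q$. For $r\leq q^3$ this gives $u\geq q^{0.8}$. Beyond that radius, $u$ changes along $X$ by $O(q^2q^{-2.7})$, by \eqref{Xu}.
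\end{proof}

\begin{remark}
The choice of $\Gamma$ is immaterial. For a second cone, $X-X'$ and $\kappa-\kappa'$ are $O_*(r^{-1})$ because $D$ is tame. So $y'$, $J/J'$ and $D/J$ converge along the generators of $\Gamma$, with their derivatives, and $A'dy'/A\,dy\to1$. The two descriptions of $\scri^+$ therefore differ by a map
\[
(u,y)\mapsto(a(y)u+b(y),\Phi(y)),\qquad a>0,
\]
with $\Phi$ a diffeomorphism of finite smoothness. Thus $\scri^+$ is a bundle of affine lines over the sphere of generators, and $F$ is a half-density in $y$. The $\dot H^a(\RR;L^2)$ norm is invariant under all such maps only for $a=1/2$.
\end{remark}

\section{The radiation field}\label{sec:rad}

Let $t=\cT(q,x)$ be any family of graphs, null or not, with $J=\pa_q\cT>0$. Define $n$, $\ell$ and $\cD=2\ell\cdot\nabla+\dv\ell$ as above. In the coordinates $(q,x)$ we have $dz=J\,dq\,dx$ and
\begin{equation}\label{JL}
JL=\pa_q\,\frac{\fg(n,n)}{J}\,\pa_q-\cD\pa_q-(\pa_q\ell)\cdot\nabla+\pa_iJ\fg^{ij}\pa_j .
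\end{equation}
For the null families of Lemma~\ref{cones} the first term vanishes. By \eqref{slow} we may then write
\begin{equation}\label{JLnull}
JL=-\pa_q\cD+J\fg^{ij}\pa_i\pa_j+O_*(r^{-1})\cdot\nabla+O_*(r^{-2}).
\end{equation}

Next apply \eqref{JL} to the family $t=T(x)+J(x)u$. It agrees with a null family to first order at $u=0$. Taylor's formula therefore gives $\fg(n,n)=O_*(r^{-2})$ and $\ell-\ell|_{u=0}=O_*(r^{-1})$. With $A,J,\ell,y$ those of $\Gamma$, \eqref{D} yields in the coordinates $(u,s,y)$
\begin{equation}\label{normal}
A^{1/2}LA^{-1/2}=-\frac{2\,\ell\cdot\theta}{rJ}\big(\pa_s\pa_u-r^{-1}\cQ\big),
\end{equation}
where $\cQ$ is a second order operator in $\pa_u,\pa_s,\pa_y$ with tame coefficients.

Fix $\chi(r)$ equal to $0$ for $r\leq2$ and to $1$ for $r\geq3$. For $F\in\Cc(\RR\times\Sph)$ put
\[
a_F=\chi(r)A^{-1/2}F(u,y).
\]
By \eqref{normal}, $La_F=O_*(r^{-(d+3)/2})$. In general, if $f=O_*(r^{-(d+3)/2})$ is supported in a bounded range of $u$ or of $q$, then
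\begin{equation}\label{shell}
\|rf\|_{L^2(r\approx2^j)}\lesssim2^{-j/2+\delta j}\leq2^{-j/4}.
\end{equation}
In particular $\jx La_F\in L^2$.

For an interval $I$ let
\[
[f]_I^2=\int_I\int_I\frac{|f(u)-f(u')|^2}{|u-u'|^2}\,du\,du'.
\]
The space $\cF=\dot H^{1/2}(\RR;L^2(\Sph))$ is the completion of $\Cc$ for $\|F\|^2_{\cF}=\int[F(\cdot,y)]^2_{\RR}\,dy$. Its elements are functions modulo functions of $y$ alone. It carries the continuous form
\[
\sigma_\scri(F,F')=\int(F\pa_uF'-F'\pa_uF)\,du\,dy .
\]
We measure convergence at $\scri^+$ by the seminorms
\[
\cN_{s_0,I}(\psi)^2=\int_{s_0}^{s_0+1}\!\int_{\Sph}[\psi(\cdot,s,y)]_I^2\,dy\,ds .
\]
Here is the full statement of the main theorem.

\begin{maintheorem}
Let $g$ be admissible.
\begin{enumerate}
\item There is $C$ with $\|\phi[t_1]\|_{\cH}\leq C\|\phi[t_0]\|_{\cH}$ for all $\phi\in\cS$ and $t_0,t_1\in\RR$.
\item For each $\phi\in\cS$ there is a unique $\cR\phi\in\cF$ such that, for every bounded interval $I$, $\cN_{s_0,I}(A^{1/2}\phi-\cR\phi)\to0$ as $s_0\to\infty$.
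\item The map $\cR:\cS\to\cF$ is an isomorphism, and $\sigma(\phi,\phi')=\sigma_\scri(\cR\phi,\cR\phi')$.
\item If $F\in\Cc$, then $\|(\cR^{-1}F-a_F)[t]\|_{\cH}\to0$ as $t\to+\infty$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
By \eqref{dyadic}, evolution over a bounded time is bounded on $\cH$ for every metric of order zero. So it suffices that $g$ agree with an admissible metric for large $|t|$. This covers every metric of order zero whose coefficients are smooth on the radial compactification of $\RR^{1+d}$ and sufficiently close to those of $\eta$, with finitely many derivatives, on its boundary. The normal form of \cite{BVW1,BVW2} at the light cone is not needed.
\end{remark}

\section{Asymptotics and completeness}

\subsection{Asymptotics of forward solutions}

We use a variant of the $r^p$ multiplier of Dafermos and Rodnianski \cite{DR} on a slab between two cones.

\begin{proof}[Proof of Theorem~\ref{pointwise}]
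We first work with the null family containing $\Gamma$, which foliates $\{r\geq1\}$. The function $q$ is nondecreasing along future causal curves there, and $q=t$ on $r=1$. So $\phi=0$ for $q\leq q_0$, for some $q_0$. Fix $q_1$. We claim that $\psi=A^{1/2}\phi$ has bounded derivatives in the coordinates $(q,s,y)$ for $q\leq q_1$.

Let $V$ denote $\pa_q$ at fixed $x$. By \eqref{slow} and \eqref{area}, $XVy$ and $XV\log A$ are $O_*(r^{-1})$. Integrating in $s$, we see that $Vy$ and $V\log A$ have bounded derivatives in $(q,s,y)$. By \eqref{JLnull} and \eqref{D}, outside a compact set the equation takes the form
\begin{equation}\label{slab}
(\pa_q+Y+b)\pa_s\psi=Q^{ij}\pa_i\pa_j\psi+O_*(r^{-1})\cdot d\psi+O_*(r^{-1})\psi .
\end{equation}
Here the indices and $d$ refer to $(s,y)$. The vector field $Y$ on the sphere and the function $b$ have bounded derivatives. The tensor $Q$ is $\frac{rJ}{2\ell\cdot\theta}\fg^{ij}\pa_{x^i}\otimes\pa_{x^j}$ written in these coordinates, so $Q=O_*(r^{-1})$ and $Q\geq cr^{-1-\delta}$. The derivative $\pa_sQ$ is the Lie derivative along $X$. Since $X-r\pa_r$ has small coefficients and $X\log J=O(\gamma)$,
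\begin{equation}\label{Qs}
\pa_sQ\leq-(1-C\gamma)Q .
\end{equation}

Let $\psi_\alpha$, $|\alpha|\leq j$, be the derivatives of $\psi$ under $\pa_q$, $\pa_s$ and rotations of $y$. They satisfy \eqref{slab} up to errors bounded by
\[
C\sum_{|\alpha'|\leq j}\Big(|\pa_s\psi_{\alpha'}|+r^{-1+\delta}\big(|d\psi_{\alpha'}|+|\psi_{\alpha'}|\big)\Big).
\]
We may take $\phi$ real. Multiply by $e^{-Kq}r^{1/2}\pa_s\psi_\alpha$ and integrate, with respect to $dq\,ds\,dy$, over the region $q_0\leq q\leq q_1$, $s\geq0$, $q+r^{1/2}\leq\mu$.

The boundary term at $q=q_1$ is nonnegative, and that at $s=0$ is independent of $\mu$. On the outer boundary the flux is a positive multiple of
\begin{multline*}
|\pa_s\psi_\alpha|^2-r^{1/2}\big(Q(ds,d\psi_\alpha)\pa_s\psi_\alpha-\tfrac12Q(d\psi_\alpha,d\psi_\alpha)\big)\\
\geq\big(1-\tfrac12r^{1/2}Q(ds,ds)\big)|\pa_s\psi_\alpha|^2,
\end{multline*}
which is nonnegative for large $\mu$. Using \eqref{Qs} we obtain, with $C$ independent of $K$,
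\begin{multline*}
\sum_\alpha\int e^{-Kq}r^{1/2}\Big(\tfrac K2|\pa_s\psi_\alpha|^2+\tfrac18Q(d\psi_\alpha,d\psi_\alpha)\Big)\\
\leq C_K+C\sum_{\alpha,\alpha'}\int e^{-Kq}\Big(r^{1/2}|\pa_s\psi_\alpha|^2+r^{-1/2+\delta}|\pa_s\psi_\alpha|\big(|d\psi_{\alpha'}|+|\psi_{\alpha'}|\big)\Big).
\end{multline*}
By Hardy's inequality in $s$, $\int r^{-1/2}|\psi_\alpha|^2ds$ is controlled by $\int r^{-1/2}|\pa_s\psi_\alpha|^2ds$ and the value at $s=0$. Since $r^{1/2}Q\geq cr^{-1/2-\delta}$, the integral on the right is absorbed for large $K$. Letting $\mu\to\infty$ gives $\int r^{1/2}|\pa_s\psi_\alpha|^2<\infty$. So $\psi_\alpha$ is bounded in $L^2(dq\,dy)$ uniformly in $s$, and Sobolev's inequality proves the claim.

Now pass to the coordinates $(u,s,y)$ of $\Gamma$. By Lemma~\ref{compare}(2) and (3), $\psi=A^{1/2}\phi$ is tame on each set $\{u\leq U\}$ and vanishes for $u\ll0$. For large $r$, \eqref{normal} gives
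\begin{equation}\label{inteq}
\pa_s\psi=r^{-1}\int_{-\infty}^u\cQ\psi\,du'=O_*(r^{-1}).
\end{equation}
Integration in $s$ finishes the proof.
\end{proof}

\subsection{Solutions that do not radiate}

The following uniqueness statement is the heart of the completeness proof.

\begin{proposition}\label{unique}
Let $g$ be admissible. Suppose that $\phi/\jx\in L^2$, that $L\phi=0$, and that $\langle\phi,La_F\rangle=0$ for all $F\in\Cc$. Then $\phi=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: more test functions.} Call a smooth function $a$ a \emph{progressing wave} if it is supported in $r>1$ and in a bounded range of $u$, and if
\[
a=O_*(r^{-(d-1)/2}),\qquad La=O_*(r^{-(d+3)/2}).
\]
We claim that then $\langle\phi,La\rangle=0$. As in \eqref{inteq}, \eqref{normal} gives $A^{1/2}a=F+O_*(r^{-1})$ with $F\in C^2_c$. Approximating $F$ in $C^2$, we get $\langle\phi,La_F\rangle=0$. Let $a'=a-a_F=O_*(r^{-(d+1)/2})$. Since $L\phi=0$,
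\[
\langle\phi,La'\rangle=\langle\phi,L(\chi(r/\mu)a')\rangle\quad\text{for all }\mu\geq1.
\]
By \eqref{normal}, $L(\chi(r/\mu)a')=O(r^{-(d+3)/2+\delta})$ uniformly in $\mu$, and it is supported in $r\geq\mu$. By \eqref{shell} the pairing tends to $0$ as $\mu\to\infty$. This proves the claim.

\emph{Step 2: waves launched from a box.} A \emph{box} $B$ is specified by a dyadic number $R_B\geq R_1/2$, a time $t_B\in R_B\mathbb Z$, and a point $\theta_B$ of a fixed finite $\frac14$-dense subset of $\Sph$. In this step we translate and dilate so that $t_B=0$ and $R_B=1$, and multiply $\phi$ by $R_B^{(d-1)/2}$. This preserves \eqref{intro} and the $L^2$ norm of $\phi/r$. The constants below are independent of $B$.

Let $\chi_B$ equal $1$ on $\{|t|\leq1,\ 1\leq r\leq2,\ |\theta-\theta_B|\leq\frac14\}$ and be supported in $\{|t|<2,\ \frac12<r<4,\ |\theta-\theta_B|<\frac12\}$. Consider the phases
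\[
\Phi=\lambda(t-\beta\cdot\theta)+\varrho r,\qquad\beta\perp\theta_B,\quad|\beta|\leq\gamma/2,\quad|\varrho|\leq2|\lambda|,\quad|\lambda|\geq1 .
\]
They are linear in the coordinates $(t,\theta',r)$, where $\theta'$ is the projection of $\theta$ to $\theta_B^\perp$, with covector $\zeta=(\lambda,-\lambda\beta,\varrho)$.

For $r_0\in[\frac12,4]$ take the family of cones with $\cT=q+\beta\cdot\theta$ at $r=r_0$. In $r\geq r_0$ solve
\[
\cD c_0=0,\qquad\cD c_j=JLc_{j-1}\quad(1\leq j\leq d+1),
\]
with $c_0=\chi_B$ and $c_j=0$, $j\geq1$, at $r=r_0$. By \eqref{D}, \eqref{JLnull} and induction, $c_j=O_*(r^{-(d-1)/2})$ and $Lc_j=O_*(r^{-(d+3)/2})$. All $c_j$ are supported in $|q|\leq3$. Put
\[
\mathfrak a(z,r_0)=e^{i\varrho r_0+i\lambda q}\sum_{j=0}^{d+1}(i\lambda)^{-j}c_j .
\]
Since $JL(e^{i\lambda q}c)=e^{i\lambda q}(JLc-i\lambda\cD c)$, we have
\begin{equation}\label{wkb}
|L\mathfrak a|=|\lambda|^{-d-1}|Lc_{d+1}| .
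\end{equation}

The function $a(z)=\int_{r_0\leq r}\mathfrak a(z,r_0)\,dr_0$ is smooth. By Lemma~\ref{compare}(2) it is a progressing wave; its bounds as such depend on $B$ and $\zeta$, which is harmless. As $\mathfrak a(z,r)=\chi_Be^{i\Phi}$, differentiation of the integral gives
\begin{equation}\label{La}
La=e^{i\Phi}b(z,\zeta)+\int_{r_0\leq r}L\mathfrak a\,dr_0,\qquad b=i\chi_B\,\fg(dr,d\Phi+\lambda\,dq)+b_0 .
\end{equation}
Here $dq$ is taken at $r_0=r$, and $b_0$ is a symbol of order $0$. Both involve only the first derivatives of $q$ and $c_j$ on the initial cylinder, which are determined algebraically by the equations. So $b$ is bounded in $S^1$, uniformly in $B$.

At a point of $\cO_+$ over $\{\chi_B=1\}$ we have $|\beta|\leq10\vartheta_0=\gamma/10$. There $d\Phi=\lambda\,dq$, since both are the outgoing null covector with the same restriction to the cylinder. Hence $b$ is uniformly elliptic at such points.

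\emph{Step 3: summation over boxes.} Let $\cT_*$ be the family with $\cT_*=q$ at $r=\frac12$, and set
\[
Z_B=\{r\geq\tfrac12,\ \cT_*(-8,x)\leq t\leq\cT_*(8,x)\}.
\]
By Lemma~\ref{compare}(1), $\mathfrak a$ is supported in $Z_B$ for all $r_0$ and $\zeta$. In the original variables, all boxes of one size $R_B$ use the same foliation $\cT_*$, and $t_B$ only shifts its labels. So \emph{the sets $Z_B$ with fixed $R_B$ have bounded overlap}, however much the cones are distorted. Define, in the original variables,
\[
M_B=\sum_{j\geq0}2^{-j/4}\|\phi/r\|_{L^2(Z_B\cap\{2^{j-1}R_B\leq r\leq2^jR_B\})}.
\]
We apply Cauchy--Schwarz in $j$, sum over the boxes of one size, and then sum over the sizes and over $j$. With $v=\phi/\jx$ this gives
\begin{equation}\label{sumM}
\sum_BM_B^2\lesssim\|v\|_0^2 .
\end{equation}

By Step 1, \eqref{La}, \eqref{wkb} and \eqref{shell}, in the rescaled variables
\[
\Big|\int\phi\,e^{i\Phi}b(z,\zeta)\,dz\Big|\lesssim|\zeta|^{-d-1}M_B .
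\]
After multiplication by a conic cutoff in $\zeta$, the integral is the Fourier transform at $-\zeta$ of $Q_B\phi$. Here $Q_B$ is a pseudodifferential operator of order $1$, uniformly elliptic on $\cO_+$ over $\{\chi_B=1\}$; note that $\cO_+$ is invariant under $\zeta\mapsto-\zeta$. By Plancherel's theorem, $\|Q_B\phi\|_{L^2}\lesssim M_B$. The sets $\{\chi_B=1\}$ cover $\{r\geq R_1\}$. Elliptic regularity and \eqref{sumM} therefore show that $v$ lies in $\Hu^1$ microlocally in a conic neighborhood of $\cO_+$. Away from $\Sigma$ it lies in $\Hu^2$, because $Pv=0$.

\emph{Step 4: duality.} Choose a forward order $m\geq0$ with $m\geq1$ on $\{\Theta\leq0.3\}$. Then $1-m\leq1$ everywhere, and $1-m\leq0$ except where $\Theta>0.3$. By Lemma~\ref{escape} and Step 3, $v\in\Hu^{1-m}$.

Let $f\in\Cc$, and let $w$ be the forward solution of $Pw=f$. By \eqref{Kato} and Proposition~\ref{prop}, $w\in\Hu^m$. Let $\chi_\mu=\chi_0(|z|/\mu)$. The operators $[P,\chi_\mu]$ are bounded in $\Psi^1$ and supported in $|z|\geq\mu$, so $[P,\chi_\mu]w\to0$ in $\Hu^{m-1}$. For large $\mu$,
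\[
\langle v,f\rangle=\langle v,P(\chi_\mu w)\rangle-\langle v,[P,\chi_\mu]w\rangle=-\langle v,[P,\chi_\mu]w\rangle\to0 .
\]
Hence $v=0$.
\end{proof}

\subsection{Proof of the main theorem}

Part (1) is contained in Proposition~\ref{bound}. For $F\in\Cc$ we define the wave operator, as in Cook's method, by
\[
WF=ELa_F=a_F-G^-La_F\in\cS .
\]
For $t\geq t_0$, $G^-La_F$ depends only on the part of $La_F$ in $t\geq t_0$, whose norm in $\jx^{-1}L^2$ tends to $0$ as $t_0\to\infty$. So Proposition~\ref{bound} gives
\begin{equation}\label{Cook}
\|(WF-a_F)[t]\|_{\cH}\to0,\qquad t\to+\infty .
\end{equation}

\begin{lemma}\label{dense}
Let $\cS'$ be a Banach space of solutions in which those with $\Cc$ data are dense, and suppose that $E:\jx^{-1}L^2\to\cS'$ is bounded. Then $W(\Cc)$ is dense in $\cS'$.
\end{lemma}

\begin{proof}
Let a continuous functional on $\cS'$ vanish on $W(\Cc)$. Its composition with $E$ has the form $\langle\phi,\cdot\rangle$ with $\phi/\jx\in L^2$. Since $EL=0$ on $\Cc$, we have $L\phi=0$. By Proposition~\ref{unique}, $\phi=0$. So the functional vanishes on $E(\Cc)$, which is the space of solutions with $\Cc$ data.
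\end{proof}

\begin{lemma}\label{symp}
For $F,F'\in\Cc$ we have $\sigma(WF,WF')=\sigma_\scri(F,F')$.
\end{lemma}

\begin{proof}
Write $a=a_F$ and $a'=a_{F'}$. By \eqref{Cook} and \eqref{Green}, the left side is $-\int(aLa'-a'La)\,dz$, and this integral converges absolutely. By \eqref{JL}, the part over $r\leq\mu$ equals
\[
\int_{r=\mu}\Big((\ell\cdot\theta)(a\pa_ua'-a'\pa_ua)-J\theta_i\fg^{ij}(a\pa_ja'-a'\pa_ja)\Big)r^{d-1}\,du\,d\theta .
\]
By \eqref{area} this is $\sigma_\scri(F,F')+O(\mu^{-1+\delta})$.
\end{proof}

\begin{lemma}\label{trace}
There is $C$ such that, for every bounded interval $I$ and all $s_0$ large in terms of $I$,
\[
\cN_{s_0,I}(A^{1/2}\phi)\leq C\sup_{t_0}\|\chi^{t_0}v\|_{1/2},\qquad v=\phi/\jx .
\]
The left side depends only on the values of $\phi$ in $t\geq e^{s_0}/2$.
\end{lemma}

\begin{proof}
The seminorm $[\,\cdot\,]$ is invariant under affine changes of variable, so the red-shift drops out. With $I_x=T(x)+J(x)I$, \eqref{area} gives
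\[
\cN_{s_0,I}(A^{1/2}\phi)^2\approx\int_{e^{s_0}\leq r\leq e^{s_0+1}}r\,[v(\cdot,x)]^2_{I_x}\,dx .
\]
For large $s_0$ the intervals $I_x$ lie in $|t-r|\leq r/4$ and have length $o(r)$. So each lies in one of a bounded number of sets $\{|\tau_{t_0}|\leq1\}$. After rescaling by $e^{s_0}$, the contribution of each such set is bounded by the square of the $L^2_xH^{1/2}_t$ norm of $\chi^{t_0}v$ in finitely many charts, with the weight $e^{(1+d)s_0}$. This is at most $C\|\chi^{t_0}v\|^2_{1/2}$.
\end{proof}

By Lemma~\ref{trace} and Proposition~\ref{bound},
\begin{equation}\label{limsup}
\limsup_{s_0\to\infty}\cN_{s_0,I}(A^{1/2}\phi)\leq C\|\phi\|_{\cS},\qquad\phi\in\cS,
\end{equation}
with $C$ independent of $I$. The same two results, applied to $G^-(1_{t\geq e^{s_0}/2}La_F)$, give
\begin{equation}\label{WFlimit}
\cN_{s_0,I}(A^{1/2}WF-F)\to0,\qquad F\in\Cc .
\end{equation}
Combining \eqref{limsup} and \eqref{WFlimit}, and letting $I$ exhaust $\RR$, we find
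\[
\|F\|_{\cF}\leq C\|WF\|_{\cS}.
\]
For the reverse inequality, note that $\sigma$ identifies $\cS$ with its dual. By Lemmas~\ref{dense} and \ref{symp},
\[
\|WF\|_{\cS}\approx\sup_{F'\in\Cc}\frac{|\sigma(WF,WF')|}{\|WF'\|_{\cS}}\lesssim\sup_{F'\in\Cc}\frac{|\sigma_\scri(F,F')|}{\|F'\|_{\cF}}\lesssim\|F\|_{\cF}.
\]
Thus $W$ extends to a symplectic map $\cF\to\cS$ that is bounded above and below and has dense range. It is an isomorphism, and we set $\cR=W^{-1}$. This proves (3), and (4) is \eqref{Cook}.

By \eqref{limsup} and density, \eqref{WFlimit} extends to all $F\in\cF$. This proves the convergence in (2). The limit is unique because the seminorms for bounded $I$ separate the points of $\cF$. The proof of Theorem~\ref{main} is complete. \qed

\subsection{The energy space}

\begin{proof}[Proof of Theorem~\ref{energy}]
The metric is admissible by Lemma~\ref{LEDKato}. By \eqref{LED}, the energies of a solution at any two times are comparable, $E$ maps $\jx^{-1}L^2$ boundedly into the energy space, and $\|\pa(WF-a_F)(t)\|_{L^2}\to0$.

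In \eqref{Jeq} we have $|\kappa|\lesssim r|\pa_tg|$, which is integrable in $s$. So $J\approx1$. Moreover
\[
da_F=A^{-1/2}\big(J^{-1}\pa_uF\,(dt-dT)+O_*(r^{-1})\big),\qquad dz\approx rA\,du\,ds\,dy,
\]
and $|t/r-1|\leq1/10$ on the support of $a_F$ for large $r$. Hence
\[
\frac1\mu\int_\mu^{2\mu}\|\pa a_F(t)\|^2_{L^2}\,dt\approx\|\pa_uF\|^2_{L^2}+o(1),\qquad\mu\to\infty .
\]
It follows that $\|\pa WF(0)\|_{L^2}\approx\|\pa_uF\|_{L^2}$. By Lemma~\ref{dense}, $W$ extends to an isomorphism from $\dot H^1(\RR;L^2)$ onto the energy space. The same lemma, applied to the intersection of that space with $\cS$, shows that the inverse agrees with $\cR$ there.
\end{proof}

\appendix

\section{An explicit metric}

In this appendix we prove Theorem~\ref{sharp}. Choose a smooth function $k$ and a smooth vector field $Z$ on $\Sph$ with two properties. First, on two nonempty open sets $U_\pm$ we have $Z=0$ and $k=\pm1$. Second, $Z$ has a hyperbolic sink $y_0$ with $\dv Z(y_0)=-2$; let $U_0$ be its basin of attraction. Define
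\[
g^{-1}=-(\pa_t+Y)^2+\sum_i\pa_{x^i}^2,\qquad Y=\frac{\ep}{t}\,\chi_1(t)\chi_2(r/t)\big((r-t)k(\theta)\pa_r+Z\big).
\]
Here $\chi_1=0$ for $t\leq\frac14$ and $\chi_1=1$ for $t\geq\frac12$, while $\chi_2\in\Cc((\frac12,2))$ equals $1$ near $1$. This metric has the stated homogeneity and bounds. For small $\ep$ it is admissible by Proposition~\ref{open}, and Theorem~\ref{pointwise} applies to it.

We have $|\det g|=1$, and the cone $\Gamma=\{t=r\geq1\}$ is null. On it $\ell=\pa_r+\ep Z/r$. The eikonal equation is $1-Y\cT=|\nabla\cT|$. Linearizing it at $\cT=r$ and using \eqref{area}, we get
\[
X=\pa_s+\ep Z,\qquad X\log J=\ep k,\qquad X\log A=d-1+\ep\dv Z .
\]
So the generators follow the flow of $Z$ for a time $\ep\log r$, and never have to settle in direction if $Z$ has periodic orbits.

By Theorem~\ref{main}, the radiation fields of the forward solutions $G^+f$, $f\in\Cc$, are dense in $\cF$. Those $f$ whose radiation field vanishes on $\RR\times U_\bullet$ therefore form a proper subspace, for each of $\bullet=+,-,0$. Choose $f$ outside these three subspaces. Let $\phi=G^+f$, and let $F$ be the limit in Theorem~\ref{pointwise}.

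Pick $(u,y)\in\RR\times U_0$ with $F(u,y)\neq0$. The generator $y$ converges exponentially in $s$ to $y_0$, so $A\approx r^{d-1-2\ep}$ along it. At the points $t=r+Ju$ we therefore have $|\phi|\approx t^{\ep-(d-1)/2}$. This gives the lower bound in $L^\infty$.

Over $U_\pm$ we have $y=\theta$, $A=r^{d-1}$ and $J=r^{\pm\ep}$. Put $w=t^{\pm\ep}$ and fix a unit vector $e$. For bounded $u$, the translation $x\mapsto x+we$ changes $u$ by $-\theta\cdot e+o(1)$ and $\theta$ by $o(1)$. Hence
\begin{multline*}
\liminf_{t\to\infty}w^{-1}\|\phi(t,\cdot+we)-\phi(t)\|^2_{L^2}\\
\geq\int_{\RR\times U_\pm}|F(u-\theta\cdot e,\theta)-F(u,\theta)|^2\,du\,d\theta .
\end{multline*}
The right side is positive, because a nonzero function that vanishes for $u\ll0$ is not periodic. By Plancherel's theorem, $\|\phi(t,\cdot+we)-\phi(t)\|_{L^2}\leq2w^a\|\phi(t)\|_{\dot H^a}$ for $0\leq a\leq1$. So $\|\phi(t)\|_{\dot H^a}\geq cw^{1/2-a}$. We use $U_+$ for $a\leq1/2$ and $U_-$ for $a\geq1/2$, and Theorem~\ref{sharp} follows. \qed

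\end{document}
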